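\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bm}{{\boldsymbol\mu}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\begin{document}

\centerline{\Large Tensor Products and the Chari--Fourier--Sagaki Order}
\vskip 24pt
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

By the Clebsch--Gordan formula, a tensor product of two irreducible representations of $sl_2$ grows when its highest weights are brought closer together: if $a<b$, then $V(a)\otimes V(b)$ is isomorphic to a submodule of $V(a+1)\otimes V(b-1)$. For $sl_n$, inclusions of this kind correspond to the Schur positivity of differences of products of Schur functions. Several of them were conjectured by Okounkov [7] and by Fomin, Fulton, Li and Poon [4], and proved by Lam, Postnikov and Pylyavskyy [6].

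In [2], Chari, Fourier and Sagaki proposed a generalization to any complex simple Lie algebra $\g$ and any number $k$ of factors. They defined a preorder $\preceq$ on the $k$--tuples of dominant weights with a given sum, by applying the majorization order to the values of the weights on each positive coroot. They showed that the dimension of the tensor product increases along $\preceq$, and conjectured that the multiplicity of every irreducible component does so too. They proved this when the sum is a multiple of a minuscule fundamental weight, and when $\g=sl_3$ and $k=2$.

For $\g=sl_n$ and $k=2$, the statement is a conjecture of Lam, Postnikov and Pylyavskyy. Dobrovolska and Pylyavskyy [3] showed that the set of components which occur increases along the order, and Speyer [10] has recently proved the full statement. Results for two factors in rank two were obtained by Barth and Kus [1].

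In this paper, we show that the conjecture is false for every $\g\ne sl_2$ and every $k\ge3$ (Theorem 3.1). It is false even for tuples which are strictly comparable, and it cannot be repaired by adding finitely many further positive linear forms to the positive coroots in the definition of the order. For $sl_3$, our example says that $s_{622}$ occurs twice in $s_{22}\,s_{41}\,s_{1}$ but only once in $s_{32}\,s_{3}\,s_{11}$, although the first triple precedes the second. Together with [2] and [10], this decides the conjecture in type $A$: it holds for $sl_n$ exactly when $n=2$ or $k\le2$.

We do not decide the conjecture for two factors outside type $A$. What we prove in that case is the conjectured inequality for three families of components $V(\nu)$. Let $\lambda$ be the sum of the two highest weights. The first family, for arbitrary $\g$, consists of the $\nu$ for which $\lambda-\nu$ is small compared with $\lambda$ (Theorem 4.3). When $\lambda$ runs through the multiples of a regular weight, these make up a positive proportion of the dominant weights below $\lambda$. The second family, again for arbitrary $\g$, is defined by a bound on a single coordinate of $\lambda-\nu$ (Corollary 5.2); this is the only part of the argument for two factors which uses Speyer's theorem. The third consists of the small $\nu$, when $-1$ belongs to the Weyl group (Proposition 5.3). The methods are elementary.

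\section{Tensor product multiplicities}

In this section, we fix our notation, state the conjecture and recall how multiplicities are computed from the Weyl character formula. We refer to [5] for the standard facts that we use.

\subsection{} Let $\g$ be a finite--dimensional complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, positive roots $R^+$ and Weyl group $W$. Denote the simple roots, simple coroots, fundamental weights and simple reflections by $\alpha_i$, $h_i$, $\omega_i$ and $s_i$ ($i\in I$), and the Chevalley generators by $e_i$, $f_i$. Let $P$ and $Q$ be the weight and root lattices, $P^+$ the set of dominant weights, $Q^+=\sum_i{\bf N}\alpha_i$ and $\rho=\sum_i\omega_i$. Two nodes $i,j\in I$ are adjacent if they are joined in the Dynkin diagram. In that case $h_i+h_j$ is a positive coroot.

For $J\subset I$, let $R_J^+$ be the set of positive roots supported on $J$, let $W_J$ be the subgroup generated by the $s_j$ with $j\in J$, and let $\mathfrak l_J\supset\mathfrak h$ be the corresponding Levi subalgebra. Let $\n_J$ be the span of the root spaces $\g_{-\alpha}$ with $\alpha\in R_J^+$. If $\mu\in P$ and $\mu(h_j)\ge0$ for all $j\in J$, we say that $\mu$ is $J$--dominant, and write $V_J(\mu)$ for the irreducible $\mathfrak l_J$--module of highest weight $\mu$. As an $\n_J$--module,
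\begin{equation}
V_J(\mu)\cong U(\n_J)\Big/\sum_{j\in J}U(\n_J)f_j^{\mu(h_j)+1}.
\end{equation}
The subscript $J$ is omitted when $J=I$.

\subsection{} Let $\bl=(\lambda_1,\dots,\lambda_k)$ be a $k$--tuple of dominant weights with sum $\lambda$, and set $V(\bl)=V(\lambda_1)\otimes\cdots\otimes V(\lambda_k)$. If $\beta\in Q^+$ and $\lambda-\beta$ is dominant, let $c_\bl(\beta)$ be the multiplicity of $V(\lambda-\beta)$ in $V(\bl)$. If $h\in\sum_i{\bf N}h_i$ and $1\le\ell\le k$, let $r_{h,\ell}(\bl)$ be the sum of the $\ell$ smallest of the integers $\lambda_1(h),\dots,\lambda_k(h)$.

\st{Definition} ([2]) {\it Let $\bl$ and $\bm$ be $k$--tuples of dominant weights with the same sum. Then $\bl\preceq\bm$ if $r_{h,\ell}(\bl)\le r_{h,\ell}(\bm)$ for all positive coroots $h$ and all $\ell$. We write $\bl\prec\bm$ if, in addition, one of these inequalities is strict.}

\st{Conjecture} ([2]) {\it If $\bl\preceq\bm$, then $c_\bl(\beta)\le c_\bm(\beta)$ for all $\beta$.}

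\medskip
When $k=2$, the relation $\bl\preceq\bm$ means that
\begin{equation}
\min\{\lambda_1(h),\lambda_2(h)\}\le\min\{\mu_1(h),\mu_2(h)\}
\end{equation}
for all positive coroots $h$. Equivalently, $|(\mu_1-\mu_2)(h)|\le|(\lambda_1-\lambda_2)(h)|$ for all coroots $h$.

\subsection{} Put $x^\gamma=e^{-\gamma}$ for $\gamma\in Q^+$. We work with formal power series in the $x^{\alpha_i}$, and write $[x^\beta]F$ for the coefficient of $x^\beta$ in $F$. Define
$$D_J=\prod_{\alpha\in R_J^+}(1-x^\alpha),\qquad A_J(\mu)=\sum_{w\in W_J}(-1)^{\ell(w)}x^{\mu+\rho-w(\mu+\rho)}.$$
The Weyl character formula reads $e^{-\mu}\ch V_J(\mu)=A_J(\mu)/D_J$.

\st{Proposition} {\it Let $E$ be an $\mathfrak l_J$--module with finite--dimensional weight spaces which is a direct sum of modules $V_J(\nu)$ with $\nu\in\lambda-Q^+$. If $\lambda-\beta$ is $J$--dominant, the multiplicity of $V_J(\lambda-\beta)$ in $E$ is $[x^\beta]\,D_Je^{-\lambda}\ch E$. In particular,}
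\begin{equation}
c_\bl(\beta)=[x^\beta]\,D^{1-k}A(\lambda_1)\cdots A(\lambda_k).
\end{equation}

\noindent Proof. We have $D_J\ch V_J(\nu)=\sum_{w\in W_J}(-1)^{\ell(w)}e^{w(\nu+\rho)-\rho}$, and the only $J$--dominant exponent in this sum is $\nu$. $\Box$

\subsection{} If $w=s_{i_1}\cdots s_{i_p}$ is a reduced expression, the roots $\gamma_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$ are positive and distinct, and
\begin{equation}
\mu+\rho-w(\mu+\rho)=\sum_{t=1}^p(\mu(h_{i_t})+1)\gamma_t .
\end{equation}
In particular, $A_J(\mu)$ depends only on the $\mu(h_j)$ with $j\in J$.

Given $\beta=\sum_ib_i\alpha_i\in Q^+$, write $F\equiv F'$ if $F$ and $F'$ are congruent modulo the ideal generated by the $x^{(b_i+1)\alpha_i}$. Congruent series have the same coefficient of $x^\beta$.

\st{Lemma} {\it If $\mu\in P^+$ and $\mu(h_i)\ge b_i$ for all $i\notin J$, then $A(\mu)\equiv A_J(\mu)$.}

\medskip\noindent Proof. If $w\notin W_J$, some $i\notin J$ occurs among the $i_t$. At its first occurrence, the coefficient of $\alpha_i$ in $\gamma_t$ is $1$. By (4), the coefficient of $\alpha_i$ in $\mu+\rho-w(\mu+\rho)$ is then at least $\mu(h_i)+1>b_i$. $\Box$

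\section{Three or more factors}

Throughout this section, $\g$ has rank at least two and $i,j$ are adjacent nodes.

\subsection{} Let ${\cal H}$ be any finite subset of $\sum_{m\in I}{\bf N}h_m$ which contains the positive coroots. Let $M\ge1$ be an upper bound for the coefficients of the elements of ${\cal H}$, and let $N\ge M+2$. Define
\begin{eqnarray*}
\bl&=&\big((M+1)\omega_j,\ \ N\omega_i+M\omega_j,\ \ \omega_i,\ \ 0,\dots,0\big),\\
\bm&=&\big(\omega_i+(M+1)\omega_j,\ \ N\omega_i,\ \ M\omega_j,\ \ 0,\dots,0\big),
\end{eqnarray*}
with $k-3$ zeros in each tuple. Both have sum $\lambda=(N+1)\omega_i+(2M+1)\omega_j$. Our main result is

\st{Theorem} {\it Let $k\ge3$ and $\beta=\alpha_i+(M+1)\alpha_j$. Then:

\noindent (a) $r_{h,\ell}(\bl)\le r_{h,\ell}(\bm)$ for all $h\in{\cal H}$ and all $\ell$, and $\bl\prec\bm$;

\noindent (b) $\lambda-\beta$ is dominant, and $c_\bl(\beta)=c_\bm(\beta)+1$.

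\noindent In particular, Conjecture 2.2 is false for every $\g\ne sl_2$ and every $k\ge3$.}

\medskip\noindent Proof. The zero weights affect neither the inequalities nor the tensor products, so we may take $k=3$.

We begin with (a). Let $h\in{\cal H}$, and put $p=\omega_i(h)$ and $r=\omega_j(h)$, so that $0\le p,r\le M$. The values of $\bl$ and $\bm$ on $h$ are, respectively,
$$\big((M+1)r,\ Np+Mr,\ p\big)\qquad{\rm and}\qquad\big(p+(M+1)r,\ Np,\ Mr\big).$$
These triples have the same sum. It is therefore enough to show that the first has a minimum no larger, and a maximum no smaller, than the second.

If $p=0$ or $r=0$, the two triples are permutations of each other. Suppose that $p,r\ge1$. Since $p\le M\le Mr$, every entry of the second triple is at least $p$, which is an entry of the first. Since $(N-1)p>M\ge r$, every entry of the second triple is strictly less than $Np+Mr$, which is also an entry of the first. This proves the inequalities, and shows that the one for $\ell=2$ is strict at the coroot $h_i+h_j$.

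\subsection{} For part (b) we need the following lemma, in which congruences are taken with respect to $\beta=\alpha_i+(M+1)\alpha_j$. Put $X=x^{\alpha_i}$, $Y=x^{\alpha_j}$ and $v=-\alpha_i(h_j)\ge1$. Thus $X^2\equiv Y^{M+2}\equiv0$.

\st{Lemma} {\it If $m,n\ge0$, then}
$$A(m\omega_i+n\omega_j)\equiv1-X^{m+1}-Y^{n+1}+X^{m+1}Y^{n+1+v(m+1)}.$$

\noindent Proof. By Lemma 2.4, we need only sum over $W_{\{i,j\}}$. By (4), the four terms displayed are the contributions of $1$, $s_i$, $s_j$ and $s_js_i$. For any other $w\in W_{\{i,j\}}$, at least two of the roots $\gamma_t$ are different from $\alpha_j$. This is clear for $w=s_is_j$, and for $\ell(w)\ge3$ it holds because the $\gamma_t$ are distinct. Every root in $R^+_{\{i,j\}}$ other than $\alpha_j$ involves $\alpha_i$, so the contribution of $w$ is divisible by $X^2$. $\Box$

\subsection{} We now finish the proof of Theorem 3.1. The weight $\lambda-\beta$ is dominant, since
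$$(\lambda-\beta)(h_i)\ge N-1,\qquad(\lambda-\beta)(h_j)=v-1,$$
while $\beta$ is non--positive on the other simple coroots. Lemma 3.2 gives
$$A(\lambda_1)\equiv1-X,\qquad A(\lambda_2)\equiv1-Y^{M+1},\qquad A(\lambda_3)\equiv1-Y,$$
$$A(\mu_1)\equiv1,\qquad A(\mu_2)\equiv1-Y,\qquad A(\mu_3)\equiv1-X-Y^{M+1}.$$
Hence,
$$A(\lambda_1)A(\lambda_2)A(\lambda_3)-A(\mu_1)A(\mu_2)A(\mu_3)\equiv(1-Y)XY^{M+1}\equiv x^\beta.$$
As $D^{-2}$ has constant term $1$, it follows from (3) that $c_\bl(\beta)-c_\bm(\beta)=1$. $\Box$

\subsection{} For $sl_3$, with ${\cal H}$ the set of positive coroots, we can take $M=1$ and $N=3$. The values of the two triples on the positive coroots are:
$$\begin{array}{c|ccc}
&h_1&h_2&h_1+h_2\\ \hline
\bl=(2\omega_2,\ 3\omega_1+\omega_2,\ \omega_1)&0,3,1&2,1,0&2,4,1\\
\bm=(\omega_1+2\omega_2,\ 3\omega_1,\ \omega_2)&1,3,0&2,0,1&3,3,1
\end{array}$$
The component in question is $V(4\omega_1)$, and the theorem can be checked by hand. Pieri's rule gives
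$$s_{22}\,s_{41}\,s_1=s_{41}(s_{32}+s_{221}),\qquad s_{32}\,s_3\,s_{11}=s_{32}(s_{41}+s_{311}).$$
By the Littlewood--Richardson rule, $s_{622}$ occurs once in $s_{41}s_{32}$, once in $s_{41}s_{221}$, and not at all in $s_{32}s_{311}$.

\st{Remark} If we take $M=1$ and $N=2$ instead, the two triples have the same values, up to order, on each positive coroot of $sl_3$. They are the alternate vertices of a hexagon, a configuration familiar in discrete tomography as an example of two sets with the same projections in three directions. In this case the failure of the conjecture also follows from Rajan's theorem [9] that the non--trivial irreducible factors of a tensor product are unique. That argument is not available when $\bl\prec\bm$.

\subsection{} Every weight of $sl_2$ is a multiple of the minuscule fundamental weight, so the conjecture holds for $sl_2$ by [2]. Combining this with Theorem 3.1 and with Speyer's theorem, which is stated in 5.2 below, we obtain

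\st{Corollary} {\it Conjecture 2.2 holds for $k$--tuples of dominant weights of $sl_n$ if and only if $n=2$ or $k\le2$.} $\Box$

\section{Two factors: components near the highest weight}

From now on, $k=2$ and $\g$ is arbitrary. For power series $F$ and $F'$, we write $F\le F'$ if $F'-F$ has non--negative coefficients. Set $\chi_J(\mu)=A_J(\mu)/D_J$.

\subsection{} The next result bounds a character in terms of the characters of two Levi subalgebras, which need not commute with each other.

\st{Proposition} {\it Let $J$ be the disjoint union of $J_1$ and $J_2$, and let $S$ be the set of roots in $R_J^+$ which lie in neither $R_{J_1}^+$ nor $R_{J_2}^+$. For every $\mu\in P^+$,}
$$\chi_J(\mu)\le\chi_{J_1}(\mu)\,\chi_{J_2}(\mu)\prod_{\alpha\in S}(1-x^\alpha)^{-1}.$$

\noindent Proof. The span $\mathfrak m$ of the root spaces $\g_{-\alpha}$, $\alpha\in S$, is an ideal of $\n_J$, and $\n_J/\mathfrak m\cong\n_{J_1}\oplus\n_{J_2}$ as Lie algebras. Put $V=V_J(\mu)$. Then $V/\mathfrak mV$ is a module for $\n_{J_1}\oplus\n_{J_2}$, generated by a vector which is killed by $f_j^{\mu(h_j)+1}$ for all $j\in J$. By (1), it is a quotient of $V_{J_1}(\mu)\otimes V_{J_2}(\mu)$, and so
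$$e^{-\mu}\ch(V/\mathfrak mV)\le\chi_{J_1}(\mu)\chi_{J_2}(\mu).$$

Let $C$ be an $\mathfrak h$--stable complement of $\mathfrak mV$ in $V$. Since $\mathfrak m$ acts nilpotently, $V=U(\mathfrak m)C$. The result now follows from the Poincar\'e--Birkhoff--Witt theorem. $\Box$

\subsection{} If ${\cal J}$ is a family of pairwise disjoint subsets of $I$ and $\mu\in P^+$, define
$$F({\cal J},\mu)=D^{-1}\prod_{J\in{\cal J}}A_J(\mu)=\prod_{J\in{\cal J}}\chi_J(\mu)\prod_\alpha(1-x^\alpha)^{-1},$$
where the last product is over the positive roots which lie in none of the $R_J^+$, $J\in{\cal J}$.

\st{Lemma} {\it The coefficients of $F({\cal J},\mu)$ do not decrease if

\noindent (i) a member of ${\cal J}$ is split into two disjoint subsets;

\noindent (ii) a member of ${\cal J}$ is discarded;

\noindent (iii) a dominant weight is added to $\mu$.

\noindent Moreover, if no node of $J\in{\cal J}$ is adjacent to a node of another member $J'\in{\cal J}$, then $F({\cal J},\mu)$ is unchanged when $J$ and $J'$ are replaced by their union.}

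\medskip\noindent Proof. All the factors in the second expression for $F({\cal J},\mu)$ have non--negative coefficients, so (i) follows from Proposition 4.1. By (1), we have $\chi_J(\mu)\le D_J^{-1}$, and $\chi_J(\mu)\le\chi_J(\mu+\mu')$ for all $\mu'\in P^+$. This gives (ii) and (iii). In the situation of the last statement, $W_{J\cup J'}=W_J\times W_{J'}$, and $A_{J\cup J'}(\mu)=A_J(\mu)A_{J'}(\mu)$ by (4). $\Box$

\subsection{} We come to the main result of this section.

\st{Theorem} {\it Let $\bl\preceq\bm$ be pairs of dominant weights with sum $\lambda$, and let $\beta=\sum_ib_i\alpha_i\in Q^+$. Assume that $\lambda(h_j)\ge2b_j$ for all $j$, and that
$$\lambda(h_j)\ge2b_j+b_i\quad\mbox{whenever $i$ and $j$ are adjacent}.$$
Then $\lambda-\beta$ is dominant, and $c_\bl(\beta)\le c_\bm(\beta)$.}

\medskip\noindent Proof. The weight $\lambda-\beta$ is dominant because $\beta(h_j)\le2b_j$. For $s=1,2$, define
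$$Y_s=\{i\in I\mid\lambda_s(h_i)<b_i\},\qquad Z_s=\{i\in I\mid\mu_s(h_i)<b_i\}.$$
Since $\lambda(h_i)\ge2b_i$, we have $Y_1\cap Y_2=Z_1\cap Z_2=\emptyset$. Let $y,z\in P^+$ be given by
$$y(h_i)=\min\{\lambda_1(h_i),\lambda_2(h_i)\},\qquad z(h_i)=\min\{\mu_1(h_i),\mu_2(h_i)\}.$$
By (2), the weight $z-y$ is dominant, and hence $Z_1\cup Z_2\subset Y_1\cup Y_2$.

We have $y(h_i)=\lambda_s(h_i)$ for $i\in Y_s$, and $z(h_i)=\mu_s(h_i)$ for $i\in Z_s$. Thus, (3) and Lemma 2.4 give
$$c_\bl(\beta)=[x^\beta]F(\{Y_1,Y_2\},y),\qquad c_\bm(\beta)=[x^\beta]F(\{Z_1,Z_2\},z).$$
Let ${\cal J}$ be the family consisting of the four sets $Y_s\cap Z_t$. It is obtained from $\{Y_1,Y_2\}$ by splitting, and then discarding the parts outside $Z_1\cup Z_2$. By Lemma 4.2,
$$F(\{Y_1,Y_2\},y)\le F({\cal J},y)\le F({\cal J},z).$$

We claim that, for each $t$, no node of $Y_1\cap Z_t$ is adjacent to a node of $Y_2\cap Z_t$. Suppose that $i\in Y_1\cap Z_t$ and $j\in Y_2\cap Z_t$ are adjacent, and consider the positive coroot $h=h_i+h_j$. Then $\mu_t(h)<b_i+b_j$. On the other hand,
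$$\lambda_1(h)\ge\lambda_1(h_j)=\lambda(h_j)-\lambda_2(h_j)>\lambda(h_j)-b_j\ge b_i+b_j,$$
and in the same way $\lambda_2(h)\ge\lambda_2(h_i)>b_i+b_j$. This contradicts (2), and proves the claim.

Since $Z_t$ is the union of $Y_1\cap Z_t$ and $Y_2\cap Z_t$, the last part of Lemma 4.2 now shows that $F({\cal J},z)=F(\{Z_1,Z_2\},z)$. Comparing coefficients of $x^\beta$ completes the proof. $\Box$

\st{Remark} The hypotheses hold whenever $0\le b_i\le\frac13\min_j\lambda(h_j)$ for all $i$. If $\lambda=N\lambda_0$ with $\lambda_0$ regular, the number of such $\beta$ grows like $N^{|I|}$, and so does the number of all $\beta\in Q^+$ for which $\lambda-\beta$ is dominant.

\section{Two factors: Levi subalgebras and small components}

\subsection{} The following result transfers the conjecture from a Levi subalgebra to part of the tensor product for $\g$.

\st{Proposition} {\it Let $J\subset I$, and assume that Conjecture 2.2 holds, with $k=2$, for every simple factor of $\mathfrak l_J$. Let $\bl\preceq\bm$ be pairs of dominant weights with sum $\lambda$, and let $\beta=\sum_ib_i\alpha_i\in Q^+$ be such that $\lambda-\beta$ is dominant. If $b_i\le\min\{\mu_1(h_i),\mu_2(h_i)\}$ for all $i\notin J$, then $c_\bl(\beta)\le c_\bm(\beta)$.}

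\medskip\noindent Proof. Let $\mathfrak u$ be the span of the root spaces $\g_{-\alpha}$ with $\alpha\in R^+\setminus R_J^+$, and let $m_\bl$ be the multiplicity of $V_J(\lambda-\beta)$ in the $\mathfrak l_J$--module
$$E(\bl)=V_J(\lambda_1)\otimes V_J(\lambda_2)\otimes S(\mathfrak u).$$
Define $E(\bm)$ and $m_\bm$ similarly. We show that $c_\bl(\beta)\le m_\bl\le m_\bm=c_\bm(\beta)$.

Let $\mathfrak p$ be the standard parabolic subalgebra with Levi factor $\mathfrak l_J$, and put $K(\mu)=U(\g)\otimes_{U(\mathfrak p)}V_J(\mu)$. Then $V(\bl)$ is a quotient of
$$K(\lambda_1)\otimes K(\lambda_2)\cong U(\g)\otimes_{U(\mathfrak p)}\big(V_J(\lambda_1)\otimes K(\lambda_2)\big).$$
It follows that $V(\bl)/\mathfrak uV(\bl)$ is a quotient of the $\mathfrak l_J$--module $V_J(\lambda_1)\otimes K(\lambda_2)\cong E(\bl)$. As $V(\nu)/\mathfrak uV(\nu)\cong V_J(\nu)$ for every $\nu\in P^+$, this gives $c_\bl(\beta)\le m_\bl$.

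The restrictions of $\bl$ and $\bm$ to each simple factor of $\mathfrak l_J$ satisfy (2), and the centre of $\mathfrak l_J$ acts by the same character on $V_J(\lambda_1)\otimes V_J(\lambda_2)$ and on $V_J(\mu_1)\otimes V_J(\mu_2)$. By hypothesis, the first of these modules therefore embeds in the second. Hence, $m_\bl\le m_\bm$.

Finally, $\ch S(\mathfrak u)=D_J/D$, so Proposition 2.3 gives
$$m_\bm=[x^\beta]D^{-1}A_J(\mu_1)A_J(\mu_2).$$
This is equal to $c_\bm(\beta)$ by Lemma 2.4 and (3). $\Box$

\subsection{} We apply the proposition with the help of the following result.

\st{Theorem} ([10]) {\it Let $\sigma,\tau,\sigma',\tau'$ be partitions with at most $n$ parts such that $\sigma+\tau=\sigma'+\tau'$. Assume that $\sigma'_a-\sigma'_b$ lies weakly between $\sigma_a-\sigma_b$ and $\tau_a-\tau_b$ for all $1\le a<b\le n$. Then $s_{\sigma'}s_{\tau'}-s_\sigma s_\tau$ is a non--negative combination of Schur polynomials in $n$ variables.} $\Box$

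\medskip
Representing the dominant weights of $sl_n$ by partitions whose $n^{th}$ part is zero, one sees that this is Conjecture 2.2 for $sl_n$ and $k=2$.

Every Dynkin diagram has a node whose complement has only components of type $A$. In Bourbaki's numbering, one can take the node $n$ in types $B_n$, $C_n$ and $D_n$, and the node $2$ in the exceptional types.

\st{Corollary} {\it Let $i$ be such a node, and let $\bl\preceq\bm$ be pairs of dominant weights with sum $\lambda$. Then $c_\bl(\beta)\le c_\bm(\beta)$ whenever $\lambda-\beta$ is dominant and the coefficient of $\alpha_i$ in $\beta$ is at most $\min\{\mu_1(h_i),\mu_2(h_i)\}$.} $\Box$

\subsection{} We conclude with the components at the other end of the tensor product. Assume that $-1\in W$, as is the case for $E_7$, $E_8$ and $F_4$. Then every $V(\mu)$ is self--dual, and $2P\subset Q$. The multiplicity of $V(\nu)$ in $V(\bl)$ is thus that of $V(\lambda_1)$ in $V(\nu)\otimes V(\lambda_2)$. By a theorem of Parthasarathy, Ranga Rao and Varadarajan [8], it is equal to
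\begin{equation}
\dim\{u\in V(\nu)_{\lambda_1-\lambda_2}\mid e_i^{\lambda_2(h_i)+1}u=0\ \mbox{ for all }i\in I\}.
\end{equation}

\st{Proposition} {\it Assume that $-1\in W$. Let $\bl\preceq\bm$ be pairs of dominant weights with sum $\lambda$, and let $\nu\in P^+$ satisfy $\nu(h)\le\lambda(h_i)+1$ for all coroots $h$ and all $i\in I$. Then the multiplicity of $V(\nu)$ in $V(\bl)$ is at most its multiplicity in $V(\bm)$.}

\medskip\noindent Proof. Put $\delta=\lambda_1-\lambda_2$ and $\delta'=\mu_1-\mu_2$. If $u\in V(\nu)_{\delta'}$, the weight of $e_i^{\mu_2(h_i)+1}u$ takes the value $\lambda(h_i)+2$ on $h_i$. By hypothesis, no weight of $V(\nu)$ does so. The conditions in (5) are therefore vacuous for $\bm$, and it suffices to prove that $\dim V(\nu)_\delta\le\dim V(\nu)_{\delta'}$.

Choose $w\in W$ such that $\gamma=w\delta$ is dominant. By (2), we have $w\delta'=\sum_it_i\gamma(h_i)\omega_i$ with $-1\le t_i\le1$. Choose $w'\in W$ such that $\gamma'=w'w\delta'$ is dominant. Then
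$$\gamma-\gamma'=\sum_i\gamma(h_i)(\omega_i-t_iw'\omega_i).$$
Each $\omega_i-t_iw'\omega_i$ is a convex combination of $\omega_i-w'\omega_i$ and $\omega_i+w'\omega_i$, both of which lie in $Q^+$ because $-1\in W$. Moreover, $\gamma-\gamma'\in Q$, since $\delta-\delta'=2(\lambda_1-\mu_1)\in Q$. Hence, $\gamma-\gamma'\in Q^+$.

It remains to observe that $\dim V(\nu)_{\gamma'+\eta}\le\dim V(\nu)_{\gamma'}$ for all $\eta\in Q^+$. If $\eta\ne0$, there is a simple root $\alpha_j$ occurring in $\eta$ with $\eta(h_j)>0$. Then $(\gamma'+\eta)(h_j)>0$, so $f_j$ is injective on $V(\nu)_{\gamma'+\eta}$, and the assertion follows by induction on the height of $\eta$. $\Box$

\vskip 24pt
\noindent{\bf\Large References}
\vskip 12pt

\noindent 1. Barth, L. and Kus, D., Graded decompositions of fusion products in rank two, Kyoto J. Math. 62 (2022), 547--576.

\noindent 2. Chari, V., Fourier, G. and Sagaki, D., Posets, tensor products and Schur positivity, Algebra Number Theory 8 (2014), 933--961.

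\noindent 3. Dobrovolska, G. and Pylyavskyy, P., On products of $sl_n$ characters and support containment, J. Algebra 316 (2007), 706--714.

\noindent 4. Fomin, S., Fulton, W., Li, C.-K. and Poon, Y.-T., Eigenvalues, singular values, and Littlewood--Richardson coefficients, Amer. J. Math. 127 (2005), 101--127.

\noindent 5. Humphreys, J. E., {\it Introduction to Lie Algebras and Representation Theory}, Springer, New York, 1972.

\noindent 6. Lam, T., Postnikov, A. and Pylyavskyy, P., Schur positivity and Schur log--concavity, Amer. J. Math. 129 (2007), 1611--1622.

\noindent 7. Okounkov, A., Log--concavity of multiplicities with application to characters of $U(\infty)$, Adv. Math. 127 (1997), 258--282.

\noindent 8. Parthasarathy, K. R., Ranga Rao, R. and Varadarajan, V. S., Representations of complex semi--simple Lie groups and Lie algebras, Ann. of Math. 85 (1967), 383--429.

\noindent 9. Rajan, C. S., Unique decomposition of tensor products of irreducible representations of simple algebraic groups, Ann. of Math. 160 (2004), 683--704.

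\noindent 10. Speyer, D. E., L--log--concavity and a proof of the conjecture of Lam, Postnikov and Pylyavskyy, preprint, 2026.

\end{document}
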